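# Modal team logic: the optimal tower height, and undecidability under strict semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück proved that satisfiability for modal team logic is complete for towers of exponentials of polynomial height, and classified the fragments of bounded modal depth. We strengthen this theorem in two ways. First, the height of the tower is Θ(n), already for formulas without propositional variables. Second, we complete the classification for all combinations of lax and strict connectives. With strict splitting, the variable-free fragment of modal depth one is as hard as full second-order logic. On forests, all four semantics have the same complexity as the lax one.

## 1. Introduction

### Definitions

Formulas of modal team logic (MTL) are given by
$$\varphi::=\alpha\mid{\sim}\varphi\mid\varphi\wedge\varphi\mid\varphi\otimes\varphi\mid\Box\varphi\mid\Diamond\varphi,$$
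where α is a classical modal formula. We write ⊗ for the splitting disjunction and reserve ¬, ∨, → for classical formulas. A *team* in a Kripke structure with frame $(W,R)$ is a set $T\subseteq W$, and $RT$ is its set of successors.

- $T\models\alpha$ iff every $w\in T$ satisfies α.
- ∼ and ∧ are Boolean negation and conjunction.
- $T\models\varphi\otimes\psi$ iff $T=S\cup U$ for some $S\models\varphi$ and $U\models\psi$.
- $T\models\Box\varphi$ iff $RT\models\varphi$.
- $T\models\Diamond\varphi$ iff $U\models\varphi$ for some $U\subseteq RT$ that meets $Rw$ for every $w\in T$.

This is the *lax* semantics. The *strict split* also requires $S\cap U=\emptyset$. The *strict diamond* requires $U=f(T)$ for a function with $f(w)\in Rw$. So there are four semantics. A formula is *◇-free* if ◇ occurs only in classical subformulas, where it abbreviates ¬□¬.

Let $\exp_0(n)=n$, $\exp_{k+1}(n)=2^{\exp_k(n)}$ and $\mathrm{tow}(k)=\exp_k(1)$. The class $\mathbf A_k$ consists of the problems decidable in alternating time $\exp_k(\mathrm{poly}(n))$ with polynomially many alternations. TOWER(poly) and TOWER(lin) are deterministic time $\mathrm{tow}(\mathrm{poly}(n))$ and $\mathrm{tow}(O(n))$. Lengths are measured in bits. A *log-lin reduction* is a logspace reduction with output length $O(n)$.

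### Previous results

Hannula, Kontinen, Virtema and Vollmer [7] settled the propositional case. To our knowledge, the best results for MTL are those of Lück [9]. They hold for both satisfiability and validity.

- **(L1)** In lax semantics, MTL is TOWER(poly)-complete, and its fragment of modal depth at most $k$ is $\mathbf A_{k+1}$-complete [9, Theorem 8.1].
- **(L2)** These lower bounds hold for ◇-free formulas under either reading of ⊗ [9, Theorem 9.2 and its proof]. The witnessing models in that reduction, staircases with added pre-tableaus, can be taken to be finite forests.
- **(L3)** In lax semantics, the lower bounds hold over every frame class containing all preorders [9, Theorem 9.3].

Lück's algorithm takes time $\mathrm{tow}(O(n))$. His reduction uses formulas of length $\Omega(k^2)$ to simulate time $\mathrm{tow}(k)$, so it cannot give a lower bound of height beyond $O(\sqrt n)$. He leaves open the upper bounds for (L2) and (L3), and hardness in strict semantics over preorders.

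### New results

**Theorem 1.** *In lax semantics, satisfiability and validity of MTL are complete for TOWER(lin) under log-lin reductions. Hardness holds already for ◇-free formulas without propositional variables. Hence there are constants $c,C>0$ such that these problems are decidable in time $\mathrm{tow}(Cn)$, but not in time $O(\mathrm{tow}(\lfloor cn\rfloor))$.*

By padding, this implies the first half of (L1).

**Theorem 2.** *Satisfiability and validity have the following complexity. A class denotes completeness for that class. "SO" denotes polynomial-time many-one equivalence with satisfiability, respectively validity, of full second-order logic.*

| split | diamond | depth 0 | depth 1 | depth $k\ge2$ | unbounded |
|---|---|---|---|---|---|
| lax | lax | $\mathbf A_1$ | $\mathbf A_2$ | $\mathbf A_{k+1}$ | TOWER(lin) |
| lax | strict | $\mathbf A_1$ | $\mathbf A_2$ | SO | SO |
| strict | either | $\mathbf A_1$ | SO | SO | SO |

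*SO-hardness holds over every frame class containing all preorders. It needs one propositional variable in the second row. In the third row it holds for ◇-free formulas without variables.*

The bounded-depth entries of the first row and all $\mathbf A$-lower bounds are (L1) and (L2). In the SO cases validity is not even arithmetical, so there is no effective axiomatization.

**Theorem 3.** *The following hold for satisfiability and validity.*

1. *Over forests, in each of the four semantics, depth $k$ is $\mathbf A_{k+1}$-complete and unbounded depth is TOWER(lin)-complete.*
2. *Let $\mathcal F$ be a frame class that contains all preorders, is closed under disjoint unions, and has classical modal satisfiability in EXPTIME. Then (L1) holds over $\mathcal F$.*

Part 2 covers K, D, T, K4, D4 and S4, whose classical problems are in PSPACE [8, 10].

Since φ is valid iff ∼φ is unsatisfiable, we treat only satisfiability from now on.

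## 2. Quantifying inside a team

Write ⊔, ⇒, ⇔ for Boolean disjunction, implication and equivalence, defined from ∼ and ∧. Put $\mathsf E\alpha={\sim}\neg\alpha$ ("some world satisfies α") and $\mathsf{NE}=\mathsf E\top$. For any formula ρ let $T_\rho=\{w\in T:\{w\}\models\rho\}$.

If δ is preserved under subteams, then under both readings of ⊗,
$$T\models\delta\otimes\varphi\iff\text{some }U\subseteq T\text{ has }U\models\varphi\text{ and }T\setminus U\models\delta.\tag{1}$$
The following operators therefore mean the same in all four semantics. They are variants of Lück's subteam quantifiers [9, §5] and Galliani's restriction operator [5].

| Operator | Definition | Meaning on $T$ |
|---|---|---|
| $\mathsf{Some}\,\varphi$ | $\top\otimes(\mathsf{NE}\wedge{\sim}(\top\otimes(\mathsf{NE}\wedge{\sim}\varphi)))$ | $T_\varphi\ne\emptyset$ |
| $\mathsf{All}\,\varphi$ | ${\sim}\mathsf{Some}\,{\sim}\varphi$ | $T_\varphi=T$ |
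| $\langle\rho\rangle\varphi$ | $(\mathsf{All}\,\rho)\otimes\varphi$ | $(T\setminus T_\rho)\cup X\models\varphi$ for some $X\subseteq T_\rho$ |
| $[\rho]\varphi$ | ${\sim}\langle\rho\rangle{\sim}\varphi$ | the same for all $X\subseteq T_\rho$ |
| $\exists_\rho\varphi$ | $\langle\rho\rangle(\mathsf{Some}\,\rho\wedge[\rho]\,(\mathsf{Some}\,\rho\Rightarrow\varphi))$ | $(T\setminus T_\rho)\cup\{w\}\models\varphi$ for some $w\in T_\rho$ |
| $\forall_\rho\varphi$ | ${\sim}\exists_\rho{\sim}\varphi$ | the same for all $w\in T_\rho$ |
| $\varphi{\upharpoonright}\rho$ | $\langle{\sim}\rho\rangle(\mathsf{All}\,\rho\wedge\varphi)$ | $T_\rho\models\varphi$ |

For $\mathsf{Some}$ and $\exists_\rho$, note that there is a nonempty set all of whose nonempty subsets have a given property iff some singleton has it. Each operator uses φ once and adds no modality.

Let σ be a relational monadic second-order (MSO) sentence. We always assume that each variable is bound exactly once and that no atom repeats a variable. Renaming and extra equalities achieve this.

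Suppose we have a team $T$, a structure $\mathfrak A$, and a formula $\rho_z$ for each variable $z$ of σ, of either order. Suppose that the *registers* $T_{\rho_z}$ are pairwise disjoint, and that a function val maps each register onto the universe of $\mathfrak A$.

Let $P$ be a relation symbol or equality, and let $z_1,\dots,z_r$ be distinct variables of either order. A formula θ *represents* $P(z_1,\dots,z_r)$ if
$$S\models\theta\iff\mathfrak A\models P(\mathrm{val}(w_1),\dots,\mathrm{val}(w_r))$$
whenever $S\subseteq T$ contains all worlds of $T$ outside the registers and $S_{\rho_{z_i}}=\{w_i\}$ for each $i$.

Given representing formulas, define $\sigma^*$ as follows. Replace relational atoms and equalities by their representing formulas, and $x\in X$ by $\exists_{\rho_X}\theta_{x=X}$. Replace $\exists x$ by $\exists_{\rho_x}$, $\exists X$ by $\langle\rho_X\rangle$, and negation by ∼. Keep conjunction.

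**Lemma 4.** $T\models\sigma^*$ *iff* $\mathfrak A\models\sigma$.

*Proof.* Consider a subformula ψ. Obtain $S$ from $T$ by shrinking the register of each variable bound above ψ: to a singleton for an element variable, and to any subset for a set variable. Applying val gives an assignment. By induction on ψ, we have $S\models\psi^*$ iff ψ holds under this assignment. Atoms and Boolean connectives are immediate. At a quantifier, the register of its variable is still intact. By surjectivity, its elements and subsets yield exactly the elements and subsets of $\mathfrak A$. ∎

## 3. A tower of linear height

The modalities move all worlds of a team simultaneously, and Lück's construction uses a separate comparison formula for each depth. We instead attach sets to the ends of "stems" of varying length. Depth then becomes something we can quantify over, and one comparison formula serves all depths.

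### 3.1 A structure that simulates computations

Let $V_0=\emptyset$ and $V_{i+1}=\mathcal P(V_i)$, so that $|V_{i+1}|=\mathrm{tow}(i)$. Write $\iota(a)=\{a\}$.

Fix $L\subseteq\{0,1\}^*$ in TOWER(lin). For some integer $c\geq1$, a deterministic machine with one semi-infinite tape decides $L$ in time $\mathrm{tow}(cn)$ on inputs of length $n\ge1$. Given an input $\omega=\omega_1\cdots\omega_n$, put $k=cn+4$ and $I_b=\{i+3:\omega_i=b\}$ for $b=0,1$.

The structure $\mathfrak D$ has universe
$$D=\{(j,a):1\le j\le k+1,\ a\subseteq V_{k+1-j}\}.$$
Write $x=(j_x,a_x)$ and call $j_x$ the *level* of $x$. The relations are:

- $x\preceq y$ iff $j_x\le j_y$;
- $\mathrm{Next}(x,y)$ iff $j_x=j_y+1$;
- $\mathrm{Same}(x,y)$ iff $\iota^{j_x}(a_x)=\iota^{j_y}(a_y)$;
- $\mathrm{Empty}(x)$ iff $a_x=\emptyset$;
- $\mathrm{Union}(x,y,z)$ iff $j_x=j_y=j_z$ and $a_z=a_x\cup a_y$;
- $H_I(x)$ iff $j_x\in I$, for the seven sets $I=\{1\},\{2\},\{3\},\{4\},\{k+1\},I_0,I_1$.

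The vocabulary does not depend on ω. Let $\mathrm{Lift}=\mathrm{Next}\wedge\mathrm{Same}$. It relates $(j+1,a)$ exactly to $(j,\{a\})$.

**Lemma 5.** *There is a first-order sentence σ, depending only on $L$, such that a nonempty induced substructure $\mathfrak A$ of $\mathfrak D$ satisfies σ iff $\mathfrak A=\mathfrak D$ and $\omega\in L$.*

*Proof.* The first part of σ says:

- some element has level $k+1$;
- every element of level other than 1 has a lift;
- every level that occurs contains an element satisfying Empty;
- any two elements of the same level have a union.

This holds in $\mathfrak D$. Conversely, suppose it holds in $\mathfrak A$. Then $\mathfrak A$ contains $(k+1,\emptyset)$, the only element of level $k+1$. If $\mathfrak A$ contains all of level $j+1\geq2$, it contains $(j,\{a\})$ for every $a\in V_{k+1-j}$. It then contains $(j,\emptyset)$ and, by taking unions, all of level $j$. Thus $\mathfrak A=\mathfrak D$.

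In $\mathfrak D$, the formula $\exists y(\mathrm{Lift}(x,y)\wedge\mathrm{Union}(y,z,z))$ says that $j_x=j_z+1$ and $a_x\in a_z$. Levels 4, 3, 2, 1 are copies of $N=V_{k-2}$, $\mathcal P(N)$, $\mathcal P^2(N)$, $\mathcal P^3(N)$. Using Kuratowski pairs, a first-order quantifier over level 1 therefore simulates a quantifier over all binary relations on $N$.

For $1\le i\le n$, let $e_i=(4,\iota^{i-1}(\emptyset))$. This is the unique element of level 4 related by Same to $(i+3,\emptyset)$. Hence fixed formulas define the sets $\{e_i:\omega_i=b\}$ and the order $e_1<\dots<e_n$.

The second part of σ is the usual description of a computation table [4]. It asserts that there are a linear order on $N$ beginning with $e_1,\dots,e_n$, and a binary relation on $N$ for each possible cell content, such that:

- each pair (time, position) has exactly one content;
- the first row is the initial configuration on ω;
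- consecutive rows obey the transition function, with halting configurations repeated;
- an accepting state occurs.

Since $|N|=\mathrm{tow}(cn+1)$ exceeds both $n$ and the running time, this holds iff $\omega\in L$. ∎

### 3.2 Coding the structure by worlds

Let $Z$ be the set of variables of σ. We use the members of $Z$ as propositional variables, with $\rho_z=z$, and one further variable $s$ for "stem". Put
$$\mathsf G\varphi=\varphi\wedge\Box(\varphi\wedge\Box(\cdots\wedge\Box\varphi)),$$
with $k$ boxes. It says that $R^jT\models\varphi$ for $0\le j\le k$, and has length $O(k)$ for fixed φ. Let $\mathsf{Shape}$ be the conjunction of:

- **(S1)** $\Box^{k+1}\bot\wedge s$, and the classical formula saying that exactly one $z\in Z$ holds;
- **(S2)** $\mathsf G\big((\neg s\to\Box\neg s)\wedge\bigwedge_{z\in Z}((z\to\Box z)\wedge(\neg z\to\Box\neg z))\big)$;
- **(S3)** $\mathsf{All}\,\mathsf G(s\sqcup\neg s)$.

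Assume $T\models\mathsf{Shape}$, and consider only worlds reachable from $T$. Paths from $T$ have at most $k$ edges. So we can define $\mathrm{set}(w)=\{\mathrm{set}(v):v\in Rw\}$, and $\mathrm{set}(w)\in V_{k+1-j}$ for $w\in R^jT$.

For $w\in T$, let $h(w)$ be the least $j$ such that $R^jw$ contains no $s$-world. Then $1\le h(w)\le k+1$. For $j<h(w)$, the set $R^jw$ is nonempty and consists of $s$-worlds, by (S3). For $j\ge h(w)$ it contains none, by (S2). Define
$$a_w=\{\mathrm{set}(v):v\in R^{h(w)}w\},\qquad \mathrm{val}(w)=(h(w),a_w)\in D.$$

Every $(j,a)\in D$ is the value of the root of a finite tree of height at most $k$. Take a path of $j$ worlds satisfying $s$. Below its last world attach, for each $b\in a$, the membership tree of $b$ with $s$ false throughout.

Call a team $X$ *uniform* if each $R^jX$, $j\ge0$, consists of $s$-worlds or contains none. The *blocks* of a uniform team $X$ are defined as follows. If $X$ contains an $s$-world, its only block is $X$. Otherwise its blocks are its singletons. For a block $Y$, the team $RY$ is uniform. By recursion on height, put
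$$\|X\|=\{\,\|RY\|:Y\text{ is a block of }X\,\}.$$
If $X$ contains no $s$-world, then $\|X\|=\{\mathrm{set}(w):w\in X\}$. If it contains one, then $\|X\|=\{\|RX\|\}$. Consequently, if $\emptyset\ne X\subseteq T$ and $h(w)=j$ for all $w\in X$, then $X$ is uniform and
$$\|X\|=\iota^j\Big(\bigcup_{w\in X}a_w\Big).\tag{2}$$

### 3.3 One comparison formula for all levels

Let α and β be disjunctions of disjoint sets of variables from $Z$. Define
$$\mathsf B_\alpha\varphi=\langle\alpha\wedge\neg s\rangle\big(\mathsf E\alpha\wedge[\alpha\wedge\neg s]\,(\mathsf E\alpha\Rightarrow\varphi)\big).$$
If $S_\alpha$ is uniform, this holds on $S$ iff φ holds after shrinking $S_\alpha$ to one of its blocks. Indeed, if $S_\alpha$ contains an $s$-world then nothing can be deleted, and otherwise $\mathsf B_\alpha$ acts as $\exists_\alpha$.

We adapt Lück's bisimulation formula [9, Theorem 5.4] to blocks. Let $\mathrm{eq}_0=\top$ and
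$$\mathrm{eq}_{i+1}=(\mathsf E\alpha\Leftrightarrow\mathsf E\beta)\wedge{\sim}\Big(\big((\alpha\wedge\neg s)\sqcup(\beta\wedge\neg s)\big)\otimes\big(\mathsf E\alpha\wedge\mathsf E\beta\wedge{\sim}\mathsf B_\alpha\mathsf B_\beta\Box\,\mathrm{eq}_i\big)\Big).$$
There is one recursive occurrence, so $\mathrm{eq}_i$ has length $O(i+1)$.

**Lemma 6.** *If $S_\alpha,S_\beta$ are uniform and $R^iS=\emptyset$, then $S\models\mathrm{eq}_i$ iff $\|S_\alpha\|=\|S_\beta\|$.*

*Proof.* The case $i=0$ is trivial. Consider $i+1$. If one of the sides $S_\alpha,S_\beta$ is empty, both statements say that the other side is empty too. So assume both are nonempty.

By (1), the split ranges over the teams $U$ obtained by deleting some $\neg s$-worlds from one side, leaving both sides nonempty. Blocks of $U_\alpha$ and $U_\beta$ are blocks of $S_\alpha$ and $S_\beta$. By (S2), taking successors commutes with restriction to α or β. The induction hypothesis thus gives
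$$U\models\mathsf B_\alpha\mathsf B_\beta\Box\,\mathrm{eq}_i\iff\|U_\alpha\|\cap\|U_\beta\|\ne\emptyset.$$
So $\mathrm{eq}_{i+1}$ says that this intersection is nonempty for every such $U$.

If $\|S_\alpha\|=\|S_\beta\|$, this is true, because one side is untouched and the other yields a nonempty subset. Otherwise, by symmetry, some block $Y$ of $S_\alpha$ has $\|RY\|\notin\|S_\beta\|$. The set $S_\alpha\setminus Y$ contains no $s$-world, and deleting it makes the intersection empty. ∎

Write $\mathrm{Eq}(\alpha,\beta)$ for $\mathrm{eq}_{k+1}$. The atoms of $\mathfrak D$ are represented as follows.

| Atom | Representing formula |
|---|---|
| $x\preceq y$ | $\mathsf G(\mathsf E(x\wedge s)\Rightarrow\mathsf E(y\wedge s))$ |
| $\mathrm{Next}(x,y)$ | $\mathsf G(\mathsf E(x\wedge\Diamond s)\Leftrightarrow\mathsf E(y\wedge s))$ |
| $\mathrm{Empty}(x)$ | $\mathsf G(x\to s)$ |
| $H_I(x)$ | $\eta_0$ |
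| $\mathrm{Same}(x,y)$ | $\mathrm{Eq}(x,y)$ |
| $x=y$ | $\lambda_{xy}\wedge\mathrm{Eq}(x,y)$ |
| $\mathrm{Union}(x,y,z)$ | $\lambda_{xy}\wedge\lambda_{yz}\wedge\mathrm{Eq}(x\vee y,z)$ |

Here $\lambda_{xy}$ is the conjunction of the formulas for $x\preceq y$ and $y\preceq x$. With $\varepsilon_j=\top$ for $j\in I$ and $\varepsilon_j={\sim}\top$ otherwise, we put $\eta_{k+1}=\varepsilon_{k+1}$ and
$$\eta_j=(\mathsf E(x\wedge s)\wedge\Box\eta_{j+1})\sqcup({\sim}\mathsf E(x\wedge s)\wedge\varepsilon_j).$$

To check the table, let $S\subseteq T$ and $S_x=\{u\}$. Then $(R^jS)_x=R^ju$. Thus $R^jS\models\mathsf E(x\wedge s)$ iff $j<h(u)$, and $R^jS\models\mathsf E(x\wedge\Diamond s)$ iff $j<h(u)-1$. Also $a_u=\emptyset$ iff all worlds reachable from $u$ satisfy $s$. This proves the first four rows. The last three follow from Lemma 6, equation (2) and the injectivity of ι. Every formula in the table has length $O(k)$.

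### 3.4 The reduction

Put
$$\varphi_\omega=\mathsf{Shape}\wedge\mathsf{NE}\wedge\Big(\bigwedge_{z\ne z'}\forall_z\exists_{z'}\theta_{z=z'}\Big)\wedge\sigma^*.$$

In any model, the first three conjuncts ensure that all registers have the same nonempty set of values. Lemma 4 shows that the substructure of $\mathfrak D$ induced on this set satisfies σ. By Lemma 5, $\omega\in L$.

Conversely, let $\omega\in L$. For each $(z,d)\in Z\times D$ take a tree whose root has value $d$, and label all its worlds with $z$. The team of roots satisfies $\varphi_\omega$, by Lemmas 4 and 5.

Since σ is fixed, $\varphi_\omega$ has length $O(k)=O(n)$, and it can be printed using a constant number of counters. It is ◇-free, and all its splits have the form (1). So the reduction is correct in all four semantics, both over all structures and over forests.

### 3.5 Removing the variables

We use the classical idea of coding variables by paths [2, 6]. Let $p_1,\dots,p_m$ be the variables of $\varphi_\omega$; here $m$ is constant. Put
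$$\mu=\Diamond^{m+2}\top,\qquad\pi_i=\Diamond(\Diamond^i\top\wedge\Box^{i+1}\bot).$$
Define a translation by $p_i'=\pi_i$, by $(\Box\alpha)'=\Box(\mu\to\alpha')$ for classical α, and by $(\Box\psi)'=\Box(\psi'{\upharpoonright}\mu)$ for other ψ. It commutes with the remaining connectives and multiplies length by at most a constant.

Given a Kripke structure $K$, let $K^\mu$ keep only the edges ending in μ-worlds of $K$, and interpret $p_i$ by the truth set of $\pi_i$ in $K$. By induction on ◇-free ψ, we have $(K,T)\models\psi'$ iff $(K^\mu,T)\models\psi$. So if $\psi'$ is satisfiable, so is ψ.

Conversely, take a model of ψ. Give each old world $w$ a new successor that starts a fresh path of exactly $i$ edges, for $i=m+1$ and for each $i$ with $w\models p_i$. Now μ holds exactly at the old worlds, and there $\pi_i$ agrees with $p_i$. So we have a model of $\psi'$. This construction preserves forests.

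This proves the hardness in Theorem 1. The upper bound is given by Lück's algorithm [9, §4].

For the explicit lower bound, the time hierarchy theorem gives $L\in\mathrm{TOWER(lin)}$ that is not decidable in time $O(\mathrm{tow}(n))$. Let its reduction have output length at most $dn$. An algorithm deciding satisfiability in time $O(\mathrm{tow}(\lfloor n/d\rfloor))$ would decide $L$ in time $O(\mathrm{tow}(n))$. Theorem 1 follows. ∎

## 4. Strict semantics and second-order logic

Each semantic clause of MTL, lax or strict, is a second-order condition on a set variable for the team. The strict diamond quantifies a function. Unfolding the clauses reduces MTL satisfiability to second-order satisfiability in polynomial time.

For the converse, we use strict connectives to count successors. Counting reveals whether two worlds share a successor, and this suffices to code arbitrary relations.

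### 4.1 Passing to monadic logic

This step is standard. Let τ be a second-order sentence. Replace functions by their graphs and quantify the nonlogical symbols existentially. We may then assume that the vocabulary is empty and that all relation variables have arities between 1 and $a$.

Let σ be the MSO sentence over binary symbols $P_1,\dots,P_a$ saying that there is a nonempty set $A$ such that:

- each $P_i$ is the graph of a function from the universe to $A$;
- for all $x_1,\dots,x_a\in A$, some $t$ satisfies $\bigwedge_iP_i(t,x_i)$;
- τ holds when element quantifiers are relativized to $A$, relation variables become set variables, and $X(x_1,\dots,x_r)$ becomes $\exists t(t\in X\wedge\bigwedge_{i\le r}P_i(t,x_i))$.

Under the first two conditions, sets code exactly the $r$-ary relations on $A$, for each $r\le a$. So a model of σ yields a model of τ. A model $A$ of τ yields a model of σ on the disjoint union of $A$ and $A^a$: let $P_i$ be the identity on $A$ and the $i$-th projection on $A^a$. It remains to reduce satisfiability of σ to MTL.

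### 4.2 Counting successors

Define formulas $\mathsf{one}$ and γ as follows.

- With strict split, $\mathsf{one}={\sim}(\mathsf{NE}\otimes\mathsf{NE})$ and $\gamma=\top$.
- With lax split and strict diamond, $\mathsf{one}={\sim}\Diamond(\mathsf Ep\wedge\mathsf E\neg p)$ and $\gamma=\Box(\Diamond p\wedge\Diamond\neg p)$.

Assume $T\models\gamma$ and $S\subseteq RT$. Then $S\models\mathsf{one}$ iff $|S|\le1$. This is clear in the first case. In the second, a strict successor team of $S$ has at most $|S|$ elements, so $|S|\le1$ implies $\mathsf{one}$. If $|S|\ge2$, then γ lets us choose a $p$-successor for one world and $\neg p$-successors for the others.

Let $\mathsf{le}_d=\mathsf{one}\otimes\cdots\otimes\mathsf{one}$, with $d$ factors. On $S\subseteq RT$ it says $|S|\le d$.

Put $d_0=2$, and $d_i=2i+3$ for $i\ge1$. Define
$$\rho_i=\Box(\mathsf{le}_{d_i}\wedge{\sim}\mathsf{le}_{d_i-1}).$$
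The set $T_i=T_{\rho_i}$, called *sort $i$*, consists of the worlds in $T$ with exactly $d_i$ successors. The sorts are disjoint. Write $\exists_i,\forall_i$ for $\exists_{\rho_i},\forall_{\rho_i}$.

Say that $u$ *touches* $v$ if $Ru\cap Rv\ne\emptyset$. For $i\ne j$ let
$$\mathsf{touch}_{ij}=(\Box\,\mathsf{le}_{d_i+d_j-1}){\upharpoonright}(\rho_i\sqcup\rho_j).$$
If $S\subseteq T$ has $S_i=\{u\}$ and $S_j=\{v\}$, this formula says $|Ru\cup Rv|<|Ru|+|Rv|$. So it holds iff $u$ touches $v$.

### 4.3 The reduction

Number the following objects consecutively from 1, and identify each with the corresponding sort: the variables of σ, two extra symbols $\ell,r$, and the relation symbols $P$ of σ. The variables and $\ell,r$ are the *copy sorts*. For a copy sort $i$, let $\mathrm{Ax}_i$ be
$$(\forall_0\exists_i\,\mathsf{touch}_{i0})\wedge(\forall_i\exists_0\,\mathsf{touch}_{i0})\wedge\forall_i[\rho_0]\,\big((\forall_0\,\mathsf{touch}_{i0})\Rightarrow((\Box\,\mathsf{le}_2){\upharpoonright}\rho_0)\big).$$
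For distinct copy sorts $i,j$, and for atoms $P(x,y)$, put
$$\theta_{i=j}=\exists_0(\mathsf{touch}_{i0}\wedge\mathsf{touch}_{j0}),$$
$$\theta_{P(x,y)}=\exists_\ell\exists_r\exists_P(\theta_{x=\ell}\wedge\theta_{y=r}\wedge\mathsf{touch}_{P\ell}\wedge\mathsf{touch}_{Pr}).$$
Form $\sigma^*$ from these formulas, and let
$$\varphi_\sigma=\gamma\wedge\mathsf{Some}\,\rho_0\wedge\Big(\bigwedge_i\mathrm{Ax}_i\Big)\wedge\sigma^*.$$
This formula is computable in polynomial time. With strict split it is ◇-free, variable-free, and of modal depth 1. In the other case it has one variable and modal depth 2.

**A model of $\varphi_\sigma$ yields a model of σ.** Suppose $T$ satisfies the conjuncts preceding $\sigma^*$. Let $B=\{Rw:w\in T_0\}$, a nonempty family of two-element sets.

Let $u$ belong to a copy sort $i$. The second conjunct of $\mathrm{Ax}_i$ says that $Ru$ meets a member of $B$. The third says that the members of $B$ meeting $Ru$ have a union of size at most 2. So there is exactly one such member; call it $\mathrm{val}(u)$. By the first conjunct, val maps $T_i$ onto $B$.

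Define a structure $\mathfrak A_T$ on $B$ by interpreting $P$ as
$$\{(\mathrm{val}(u),\mathrm{val}(v)):u\in T_\ell,\ v\in T_r,\text{ and some }e\in T_P\text{ touches both}\}.$$
When sort 0 is intact and sorts $i,j$ are singletons, $\theta_{i=j}$ holds iff their values agree. The sorts $0,\ell,r,P$ lie outside the registers of the variables. Hence $\theta_{x=y}$ and $\theta_{P(x,y)}$ represent their atoms. By Lemma 4,
$$T\models\sigma^*\iff\mathfrak A_T\models\sigma.\tag{3}$$

**A model of σ yields a model of $\varphi_\sigma$ on a preorder.** Let $\mathfrak B\models\sigma$. A *cluster* is a pair of worlds, exactly one satisfying $p$, each having exactly that pair as its successors. For every $b\in\mathfrak B$ take three fresh clusters $Q_b,Q_b^\ell,Q_b^r$. The team $T$ consists of:

- one world from each $Q_b$;
- for each copy sort $i$ and each $b$, a new world $u_{i,b}$ that sees $Q_b$, and also sees $Q_b^i$ if $i\in\{\ell,r\}$;
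- for each $P$ and $(b,c)\in P^{\mathfrak B}$, a new world $e_{P,b,c}$ that sees $Q_b^\ell\cup Q_c^r$.

Let each $u_{i,b}$ and $e_{P,b,c}$ also see itself, and enough fresh clusters of its own to bring its number of successors to $d_i$ or $d_P$, respectively. This is possible because these numbers are odd and at least 5. There are no other edges.

The frame is reflexive and transitive. Every world sees a cluster, so γ holds. We have $B=\{Q_b:b\in\mathfrak B\}$, and $Ru_{i,b}$ meets only the member $Q_b$. So all $\mathrm{Ax}_i$ hold. Finally, $e_{P,b,c}$ touches $u_{\ell,b'}$ iff $b'=b$, and touches $u_{r,c'}$ iff $c'=c$. Thus $\mathfrak A_T\cong\mathfrak B$, and (3) gives $T\models\varphi_\sigma$.

This proves all assertions about SO in Theorem 2. ∎

All these constructions preserve finiteness. By Trakhtenbrot's theorem, finite satisfiability is therefore undecidable in the SO cases as well.

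## 5. The decidable cases

We use the standard model-checking algorithm (see [9, §4]). An alternating machine guesses teams at ⊗ and ◇, branches universally between two subformulas, and dualizes at ∼. For a strict diamond it guesses the function. In each semantics this checks φ on a finite structure in polynomial time with $O(|\varphi|)$ alternations.

### 5.1 Small models when successors are not shared

Call a structure *merge-free* if every world has at most one predecessor. Forests are merge-free. We count types up to thresholds, as is usual for graded modal logics and related logics on forests [1]. The strict diamond needs thresholds that grow with the number of types.

Fix any of the four semantics and a formula φ of length $n$, modal depth $k$, and variable set Φ. Define
$$C_0=\mathcal P(\Phi),\qquad b_0=1,\qquad t_j=3^nb_j,$$
$$C_{j+1}=\mathcal P(\Phi)\times\{0,\dots,t_j\}^{C_j},\qquad b_{j+1}=t_j|C_j|+1.$$
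The *0-colour* of a world is its valuation. Its *$(j+1)$-colour*, an element of $C_{j+1}$, records its valuation and its number of successors of each $j$-colour, truncated at $t_j$. The $j$-colour determines all classical formulas over Φ of depth at most $j$.

Write $S\approx_{j,t}S'$ if, for every $j$-colour, the two teams have equally many worlds of that colour or both have at least $t$. This relation is compatible with disjoint unions.

**Lemma 7.** *Let $S,S'$ be teams in merge-free structures. Let ψ be a formula over Φ of depth at most $j$, with at most $e\le n$ occurrences of ⊗. If $S\approx_{j,3^eb_j}S'$, then $S\models\psi$ iff $S'\models\psi$.*

*Proof.* We use induction on ψ, for all $j$ and $e$. Classical formulas and Boolean connectives are immediate.

*Splits.* Put $t=3^{e-1}b_j$. A split partitions $S$ into three parts: left only, right only, and both. We partition $S'$ one colour at a time. If a colour occurs fewer than $3t$ times in $S$, copy the three counts. Otherwise some part has at least $t$ worlds of this colour. Give the other two parts their counts truncated at $t$, and give this part all remaining worlds, of which there are at least $t$.

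Corresponding sides of the two splits are now $\approx_{j,t}$-related, so the induction hypothesis applies. Empty parts remain empty, so a strict split remains strict.

*Modalities.* Let $j=i+1$ and $t=t_i$. We first prove the following.

> For any sets $U_w\subseteq Rw$, $w\in S$, there is a map $g:S'\to S$ preserving $j$-colours with this property. If $U'_v\subseteq Rv$ and $U'_v\approx_{i,t}U_{g(v)}$ for all $v\in S'$, then $\bigcup_vU'_v\approx_{i,t}\bigcup_wU_w$.

Both unions are disjoint, since the structures are merge-free. So we may treat separately the sets $X\subseteq S$ and $X'\subseteq S'$ of worlds of one $j$-colour. If $|X|<b_j$, then $|X'|=|X|$, and any bijection works.

Otherwise both sets have at least $b_j$ elements. In $\bigcup_{w\in X}U_w$, mark $t$ worlds of each $i$-colour, or all of them if there are fewer. Let $X_0\subseteq X$ be the set of predecessors of marked worlds. Then $|X_0|\le t|C_i|<b_j$, so there is $w^*\in X\setminus X_0$. Let $g$ map some $|X_0|$ elements of $X'$ bijectively onto $X_0$, and all others to $w^*$.

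An $i$-colour with $t$ marked worlds occurs at least $t$ times in both unions. Any other $i$-colour occurs only in the sets $U_w$ with $w\in X_0$, and its count is copied exactly. This proves the claim.

For □, apply the claim with $U_w=Rw$ and $U'_v=Rv$. This is allowed because $g$ preserves $j$-colours. We get $RS\approx_{i,t}RS'$.

For ◇, let $U$ be a successor team of $S$ and put $U_w=U\cap Rw$. Since $v$ and $g(v)$ have the same $j$-colour, we can choose $U'_v\subseteq Rv$ whose $i$-colour counts are exactly those of $U_{g(v)}$ truncated at $t$. Each $U'_v$ is nonempty. If $U$ is strict, every $U_w$ is a singleton, and so is every $U'_v$. Thus $\bigcup_vU'_v$ is a successor team of $S'$ of the required kind, and it is $\approx_{i,t}$-related to $U$.

In both cases the induction hypothesis applies, as $t\ge3^eb_i$. The converse directions are symmetric. ∎

Put $M_j=t_j|C_j|$. This sequence increases, $3^n\le M_0\le6^n$, and
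$$M_{j+1}\le6^n(M_j+1)2^{M_j}\le2^{4M_j}.$$
Hence $8M_{j+1}\le2^{8M_j}$, and $M_k\le\exp_{k+1}(3n+3)$.

Every $k$-colour is realized at the root of a tree of height at most $k$ and branching at most $M_k$: recursively attach the prescribed number of children of each colour. Given a merge-free model of φ, take as many copies of each such tree as there are worlds of its colour in the team, truncated at $t_k$. By Lemma 7, the team of roots satisfies φ. This forest has at most $(k+1)M_k^{k+1}$ worlds.

Guessing and checking such a forest shows that satisfiability over merge-free structures, and over forests, is in $\mathbf A_{k+1}$ for fixed $k$. For unbounded depth we have $k\le n$, and exhaustive search gives TOWER(lin). The lower bounds are (L2) and Section 3. This proves Theorem 3(1). ∎

### 5.2 The remaining entries of Theorem 2

By (L1), (L2) and Section 5.1, it suffices to show that satisfiable formulas have merge-free models in two cases.

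At depth 0, in any semantics, delete all edges.

At depth 1 with lax split, replace a model with team $T$ by the forest with roots $T$ in which $w$ has a child $(w,v)$ for each $v\in Rw$. Give this child the valuation of $v$. With lax split, a depth-0 formula depends only on the set of valuations in a team [9, Proposition 3.5]. For every $S\subseteq T$, the set of valuations in $RS$ is unchanged. So is the family of valuation sets realized by the strict successor teams of $S$. By induction on formulas, every $S\subseteq T$ satisfies the same depth-1 formulas as before. This completes Theorem 2. ∎

### 5.3 Frame classes

For Theorem 3(2), the lower bounds are (L3). For the upper bounds, let $\Delta_j$ be the set of ordinary depth-$j$ modal types over Φ. We use three facts from [9, §§3–4]:

- in lax semantics, a depth-$k$ formula depends only on the set of $k$-types in the team;
- $\Delta_0$ can be identified with $\mathcal P(\Phi)$, and $\Delta_{j+1}$ with $\mathcal P(\Phi)\times\mathcal P(\Delta_j)$;
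- a team $T$ realizing all of $\Delta_k$ can be built in time polynomial in $|\Delta_k|$.

In particular, $|\Delta_j|\le M_j\le\exp_{j+1}(3n+3)$. A type $(P,X)$ is defined by the literals describing $P$ together with
$$\bigwedge_{\tau\in X}\Diamond\chi_\tau\wedge\Box\bigvee_{\tau\in X}\chi_\tau,$$
where $\chi_\tau$ defines τ. The maximal lengths of these formulas satisfy $l_0=O(n)$ and $l_{j+1}=O(n+|\Delta_j|l_j)$. For fixed $k$ this gives $l_k\le\exp_k(\mathrm{poly}(n))$.

The EXPTIME algorithm therefore finds all $k$-types satisfiable over $\mathcal F$ in time $\exp_{k+1}(\mathrm{poly}(n))$. Let $T'\subseteq T$ consist of the worlds of these types. By closure under disjoint unions, the type sets of teams over $\mathcal F$ are exactly the type sets of subteams of $T'$. Hence φ is satisfiable over $\mathcal F$ iff $T'\models\top\otimes\varphi$.

Model checking now gives the bound $\mathbf A_{k+1}$. For unbounded depth, the same procedure takes deterministic time $\mathrm{tow}(O(n))$. ∎
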